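\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\del}{\partial}
\numberwithin{equation}{section}

\title[A short proof of the strong maximum principle]{A short proof of the strong maximum principle for one-phase Bernoulli minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the strong maximum principle of Edelen, Spolaor and Velichkov for minimizers of the Alt-Caffarelli functional. It uses the mean value inequality and one compactness argument, and requires no analysis of the singular points.
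\end{abstract}
\maketitle

\section{Introduction}

This note concerns ordered pairs of minimizers of the Alt-Caffarelli energy \cite{AlCa}
\[
J_U(u):=\int_U\Big(|Du|^2+1_{\{u>0\}}\Big)\,dx,\qquad U\subset\R^d\ \text{open}.
\]
By a \emph{minimizer in $U$} we mean a non-negative $u\in W^{1,2}_{loc}(U)$ such that
\[
J_{U'}(u)\le J_{U'}(u+\phi)\qquad\text{for all open $U'\subset\subset U$ and all $\phi\in W^{1,2}_0(U')$.}
\]
Such a function is continuous, and we put $\Omega_u:=\{u>0\}$. The regular set $\reg(u)$ consists of those points of the free boundary $\del\Omega_u\cap U$ near which $\Omega_u$ is a smooth domain. There $u$ is smooth up to the boundary and $|Du|=1$. The remaining free boundary points form the singular set $\sing(u)$.

For two ordered minimizers, Hopf's lemma deals with contact at a common regular point. Contact at singular points is the subject of the following theorem of Edelen, Spolaor and Velichkov \cite[Theorem 1.1]{ESV}, which we prove here by a different method.

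\begin{theorem}\label{thm:main}
Let $u\le v$ be minimizers in an open set $U\subset\R^d$. If $\reg(u)\cap\reg(v)=\emptyset$, then $\del\Omega_u\cap\del\Omega_v\cap U=\emptyset$.
\end{theorem}

The same argument gives the dichotomy of \cite[Corollary 1.2]{ESV}.

\begin{cor}\label{cor:main}
Let $u\le v$ be minimizers in an open set $U\subset\R^d$, with $\Omega_v$ connected. Unless $u\equiv v$, we have
\[
\del\Omega_u\cap\del\Omega_v\cap U=\emptyset,\qquad \overline{\Omega}_u\cap U\subset\Omega_v,\qquad u<v\ \text{ in }\ \Omega_v.
\]
\end{cor}

De Silva, Jerison and Shahgholian \cite{DeJeSh} had earlier treated cones with an isolated singularity. The proof of the general case in \cite{ESV}, the only one we know of, is modeled on Simon's theorem for area-minimizing hypersurfaces \cite{Si}. After a dimension reduction, it linearizes $v-u$ to obtain a positive Jacobi field on a tangent cone. The decay of this field contradicts a Harnack inequality for the Neumann problem, which is obtained from two isoperimetric inequalities, the resulting Sobolev inequalities, and De\,Giorgi-Nash-Moser theory.

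None of these steps occurs below, and we use neither a monotonicity formula nor tangent cones. From the literature we take only the classical facts about a single minimizer listed in Theorem \ref{thm:ac}. We do not recover the Neumann estimates of \cite{ESV}, nor do we revisit the foliation constructed there.

\subsection*{Outline of the proof and organization of the paper}
The idea is to compare $v$ with multiples of $u$. If $\lambda\ge1$ and $v\ge\lambda u$, then $v-\lambda u$ is a non-negative harmonic function in $\Omega_u$, so there are two cases.
\begin{itemize}
\item It vanishes somewhere in $\Omega_u$. Then the free boundaries share a regular point, and the condition $|Du|=|Dv|=1$ at that point forces $\lambda=1$ (Section \ref{s:prelim}).
\item It is positive in $\Omega_u$. Then it is at least $cu$ in a smaller ball, for some $c>0$, so $\lambda$ improves to $\lambda+c$ (Section \ref{s:harnack}).
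\end{itemize}
A counterexample to Theorem \ref{thm:main} therefore yields a pair with a common free boundary point and $\lambda>1$. Among all such pairs there is one with the largest $\lambda$, and for this pair both cases are impossible (Section \ref{s:proof}).

The estimate in the second case is a one-sided form of the boundary Harnack inequality. For the positivity sets of minimizers, that inequality is known from the work of Aguilera, Caffarelli and Spruck \cite{ACS} and Jerison and Kenig \cite{JK}. A direct proof was given by Maiale, Tortone and Velichkov \cite{MTV}, following De Silva and Savin \cite{DS}. We do not use these results, but we borrow two ideas. One, from \cite{DS}, is to push the sign of a linear combination of two harmonic functions from the interior to the boundary. The other, from \cite{MTV}, is to use the measure of the strips $\{0<u\le\tau\}$. Since we only need a lower bound by $u$ itself, with no control on the constant, Harnack chains can be dispensed with, and a recursion in the style of De\,Giorgi \cite{DG} suffices. Optimizing a constant over a compact family of minimizers is a familiar device; it is used in \cite[Section 2]{ESV} to bound the gradient of global minimizers.

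\section{Preliminary results}\label{s:prelim}

We write $|E|$ for the Lebesgue measure of $E$, $B_r$ for the ball of radius $r$ about the origin, and $f^+:=\max\{f,0\}$. The rescaling $u_{x,r}(y):=r^{-1}u(x+ry)$ preserves minimizers and their regular points. We work in the class
\[
\M:=\big\{u\ :\ u\text{ is a minimizer in }B_3\text{ and }0\in\del\Omega_u\big\}.
\]

\begin{theorem}[Alt-Caffarelli]\label{thm:ac}
Let $u$ be a minimizer in $U$.
\begin{enumerate}[\rm(a)]
\item $u$ is locally Lipschitz in $U$ and harmonic in $\Omega_u$.
\item If $u\in\M$ and $0<r<3$, then $\|Du\|_{L^\infty(B_r)}\le L$ and $\sup_{B_r}u\ge\kappa r$, with positive constants $L=L(d,r)$ and $\kappa=\kappa(d)$.
\item $\haus^{d-1}(\sing(u))=0$, and $|Du(x)|\to1$ as $x\in\Omega_u$ tends to a point of $\reg(u)$.
\end{enumerate}
\end{theorem}

For (a) and (b) see \cite[Sections 2 and 3]{AlCa}, in particular Corollary 3.3 and Lemma 3.4. For (c) see \cite[Sections 4--8]{AlCa} or \cite[Theorems 1.2 and 1.4]{Ve}. The next lemma is also classical \cite{AlCa,Ve}; we include the usual proof for completeness.

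\begin{lemma}[Compactness]\label{lem:comp}
Every sequence in $\M$ has a subsequence that converges locally uniformly in $B_3$ to an element of $\M$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:ac}(b), a subsequence $u_k$ converges locally uniformly and weakly in $W^{1,2}_{loc}(B_3)$ to some $u\ge0$ with $u(0)=0$ and $\sup_{B_r}u\ge\kappa r$ for $r<3$. In particular $0\in\del\Omega_u$.

Let $U'\subset\subset B_r$ with $r<3$, let $\phi\in W^{1,2}_0(U')$, and take $\eta\in C^\infty_c(B_r;[0,1])$ equal to $1$ on $U'$. Put $g_k:=u_k-u$ and compare $u_k$ in $B_r$ with $\tilde u_k:=u+\phi+(1-\eta)g_k$. As $g_k\to0$ uniformly and $Dg_k\rightharpoonup0$ in $L^2(B_r)$,
\begin{align*}
J_{B_r}(u)+\int_{B_r}|Dg_k|^2-o(1)&\le J_{B_r}(u_k)\le J_{B_r}(\tilde u_k)\\
&\le J_{B_r}(u+\phi)+\int_{B_r}|Dg_k|^2+|B_r\cap\{\eta<1\}|+o(1).
\end{align*}
Since $|B_r\cap\{\eta<1\}|$ can be made arbitrarily small, $u$ is a minimizer.
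\end{proof}

We now treat the first case of the outline.

\begin{lemma}[Interior contact]\label{lem:contact}
Let $u,v\in\M$ and $\lambda\ge1$ satisfy $v\ge\lambda u$ in $B_3$. If $v(p)=\lambda u(p)$ for some $p\in\Omega_u$, then $\reg(u)\cap\reg(v)\ne\emptyset$ and $\lambda=1$.
\end{lemma}

\begin{proof}
Since $\Omega_u\subset\Omega_v$, the non-negative function $v-\lambda u$ is harmonic in $\Omega_u$. Hence $v=\lambda u$ on the connected component $\Omega'$ of $\Omega_u$ that contains $p$. Both $u$ and $v$ are then positive in $\Omega'$ and zero on $\Gamma:=\del\Omega'\cap B_3$, so $\Gamma\subset\del\Omega_u\cap\del\Omega_v$.

Suppose that $\haus^{d-1}(\Gamma)=0$. The radial projection from $p$ is Lipschitz on $\Gamma$, so almost every ray from $p$ misses $\Gamma$ and remains in $\Omega'$ until it leaves $B_3$. Thus $u>0$ a.e.\ in $B_3$, and no competitor has a larger volume term. It follows that $u$ locally minimizes the Dirichlet integral and is harmonic in $B_3$. This is impossible, because $u\ge0$ and $u(0)=0<u(p)$.

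So $\haus^{d-1}(\Gamma)>0$, and by Theorem \ref{thm:ac}(c) there is a point $z\in\Gamma\cap\reg(u)\cap\reg(v)$. Letting $x\in\Omega'$ tend to $z$ in the identity $|Dv(x)|=\lambda|Du(x)|$ gives $\lambda=1$.
\end{proof}

\section{A one-sided boundary Harnack inequality}\label{s:harnack}

This section treats the second case of the outline.

\begin{proposition}\label{prop:harnack}
Let $u$ be a minimizer in $B_3$, and let $w\in C(B_3)$ be a non-negative function which is harmonic and strictly positive in $\Omega_u$. Then there is a constant $c>0$, depending on $u$ and $w$, such that $w\ge cu$ in $B_1$.
\end{proposition}

\begin{proof}
\emph{Step 1. Measure of the strips.} There is a constant $A>0$ such that
\begin{equation}\label{eqn:strip}
\big|\{0<u\le\tau\}\cap B_2\big|\le A\tau\qquad\text{for all}\quad\tau\ge0.
\end{equation}
Indeed, fix a non-negative $\eta\in C^\infty_c(B_3)$ equal to $1$ on $B_2$. Comparing $u$ with $(u-\tau\eta)^+$, we find
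\[
\big|\{0<u\le\tau\eta\}\big|\le\int_{B_3}\Big(|Du-\tau D\eta|^2-|Du|^2\Big)=\int_{B_3}\Big(\tau^2|D\eta|^2-2\tau Du\cdot D\eta\Big).
\]
This gives \eqref{eqn:strip} for $\tau\le1$. For $\tau>1$ it is enough to take $A\ge|B_2|$.

\medskip
\noindent\emph{Step 2. A quadratic recursion.} Let $K>0$, to be chosen in Step 3. For $s\in[1,2]$ define
\[
h_s:=(su-Kw)^+\qquad\text{and}\qquad m(s):=\sup_{B_s}h_s,
\]
so that $s$ is both the multiple of $u$ and the radius of the ball. The function $h_s$ is continuous and non-negative, and it is harmonic in the open set $\{h_s>0\}\subset\Omega_u$. It is therefore subharmonic in $B_3$.

Let $1\le s<t\le2$. At any point of $B_t$ where $h_s>0$ we have
\[
h_s+(t-s)u=h_t\le m(t).
\]
Consequently, in $B_t$ the function $h_s$ is at most $m(t)$ and vanishes outside the strip $\{0<u\le m(t)/(t-s)\}$. For $x\in B_s$, the mean value inequality on $B_{t-s}(x)\subset B_t$ and \eqref{eqn:strip} give
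\[
h_s(x)\le\frac1{|B_{t-s}|}\int_{B_t}h_s\le\frac{m(t)}{|B_{t-s}|}\cdot\frac{A\,m(t)}{t-s}.
\]
With $C:=A/|B_1|$, which does not depend on $K$, we have shown that
\begin{equation}\label{eqn:rec}
m(s)\le\frac{C\,m(t)^2}{(t-s)^{d+1}}.
\end{equation}

\medskip
\noindent\emph{Step 3. Iteration.} Set $b:=2^{d+1}$ and $\eps:=1/(Cb^2)$. The set $\{2u\ge\eps\}\cap\overline{B}_2$ is a compact subset of $\Omega_u$, where $w>0$, so we can fix $K$ such that $Kw\ge2u$ on this set. In the rest of $B_2$ we have $h_2\le2u<\eps$. Hence $m(2)\le\eps$.

Let $s_k:=1+2^{-k}$. We claim that $m(s_k)\le\eps b^{-k}$ for all $k\ge0$. We have just checked the case $k=0$. If the claim holds for $k$, then \eqref{eqn:rec} yields
\[
m(s_{k+1})\le Cb^{k+1}\eps^2b^{-2k}=\eps b^{-(k+1)}.
\]
Thus $m(1)\le m(s_k)\to0$, which means that $u\le Kw$ in $B_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

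Both results of the introduction follow from the next statement.

\begin{proposition}\label{prop:touch}
If $u,v\in\M$ and $u\le v$, then $u=v$ at some point of $\Omega_u$.
\end{proposition}

\begin{proof}
Consider the set
\[
I:=\big\{\lambda\ge1\ :\ \text{there are }f,g\in\M\text{ with }g\ge\lambda f\text{ in }B_3\big\}.
\]
It is bounded, because Theorem \ref{thm:ac}(b) gives $\lambda\kappa\le\lambda\sup_{B_1}f\le\sup_{B_1}g\le L(d,1)$. It is closed by Lemma \ref{lem:comp}, and it contains $1$. Let $\Lambda:=\max I$, and choose $f,g\in\M$ with $g\ge\Lambda f$. If $\Lambda=1$, we make the particular choice $f=u$, $g=v$.

Suppose that $g>\Lambda f$ everywhere in $\Omega_f$. Since $\Omega_f\subset\Omega_g$, Proposition \ref{prop:harnack} applies to $f$ and $w=g-\Lambda f$, and gives $g\ge(\Lambda+c)f$ in $B_1$ for some $c>0$. The rescalings $f_{0,1/3}$ and $g_{0,1/3}$, restricted to $B_3$, belong to $\M$ and satisfy this inequality in all of $B_3$. Hence $\Lambda+c\in I$, a contradiction.

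Therefore $g=\Lambda f$ at some point of $\Omega_f$. By Lemma \ref{lem:contact} we have $\Lambda=1$. So $f=u$ and $g=v$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $x\in\del\Omega_u\cap\del\Omega_v\cap U$. For small $r>0$, the rescalings $u_{x,r}\le v_{x,r}$, restricted to $B_3$, belong to $\M$. By Proposition \ref{prop:touch} they agree at a point where $u_{x,r}>0$. By Lemma \ref{lem:contact} with $\lambda=1$, they have a common regular point. Scaling back, we get $\reg(u)\cap\reg(v)\ne\emptyset$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $u=v$ at a point of $\Omega_u$, then $u=v$ on a connected component $\Omega'$ of $\Omega_u$, and so $v=0$ on $\del\Omega'\cap U$. Thus $\Omega'$ is open and relatively closed in $\Omega_v$, whence $\Omega'=\Omega_v$ and $u\equiv v$.

Otherwise $u<v$ in $\Omega_u$, and hence in $\Omega_v$. Proposition \ref{prop:touch}, applied to rescalings as above, excludes a common free boundary point. As $\Omega_u\subset\Omega_v$, this also gives $\overline{\Omega}_u\cap U\subset\Omega_v$.
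\end{proof}

\end{document}
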